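\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}

\begin{document}

\begin{frontmatter}

\title{The fully entangled fraction bounds the applications of
entanglement in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully entangled fraction $F$ gives the fidelities of the standard
circuits for dense coding, teleportation and entanglement swapping. For two
qubits it has therefore been proposed as an inclusive measure of
entanglement applications. We show that it is inclusive, up to a square root,
for two $d$-level systems and arbitrary protocols. The standard circuits
achieve $dF$ times the classical limit, and no protocol achieves more than
$d\,g(F)$ times that limit, where
$g(F)=\min\{\sqrt{F(2-F)},\,F+(1-F)^{3/2}\}$. In every nonlocal game the
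corresponding factor is at most $2d\sqrt F$, and the secret key rate is at
most $\log_2(2d\sqrt F)$. The main step is a dimension-independent upper
bound on the negativity, $\|\rho^\Gamma\|_1/d\le g(F)$, which is a converse
to the known inequality $F\le\|\rho^\Gamma\|_1/d$. Explicit states show that
the square root is optimal for each application and that the exponent $3/2$
is optimal for the negativity.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Two distant systems are entangled when their joint state cannot be prepared
by local operations and classical communication (LOCC). Such states are the
resource behind dense coding \cite{BW}, teleportation \cite{tele},
entanglement swapping \cite{swap} and key distribution \cite{Ekert}. One
would like a single number that tells how well these tasks can be done with a
given noisy state $\rho$.

Few entanglement measures can be evaluated. For two qubits there is the
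concurrence \cite{Wootters}. For two $d$-level systems the usual choice is
the negativity \cite{VW}, which we use in the normalized form
\begin{equation}
n=\frac1d\,\|\rho^\Gamma\|_1 .
\end{equation}
Here $\Gamma$ is the transpose on Alice's system and $\|\cdot\|_1$ is the
trace norm. Separable states have $n=1/d$ and maximally entangled states have
$n=1$. A quantity closer to experiment is the fully entangled fraction
\cite{BDSW},
\begin{equation}
F=\max_{\Phi}\,\langle\Phi|\rho|\Phi\rangle ,
\end{equation}
where $|\Phi\rangle$ runs over the maximally entangled states. It lies
between $1/d^2$ and $1$.

Horodecki et al.\ showed that $F$ determines the fidelity of standard
teleportation \cite{HHH99}, and that two qubits which violate the CHSH
inequality have $F>1/2$ \cite{HHH96}. Grondalski, Etlinger and James
\cite{GEJ} found that, for two qubits, $F$ also gives the fidelities of
standard dense coding and swapping, and they bounded it on both sides by the
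concurrence. They proposed $F$ as an \emph{inclusive} measure, one that
accounts for all of these applications together. They left open whether
other applications escape it and how far the idea extends to larger systems.
Verstraete and Verschelde \cite{VV02} determined the exact two-qubit range of
$F$ at fixed concurrence or negativity.

As a sharp threshold, the proposal does not extend to general protocols or
dimensions. Local processing can lift $F$ above the classical value $1/d$
\cite{Badziag,VV03}. States with $F>1/d$ violate a Bell inequality when
enough copies are used \cite{CABV}, but there are also nonlocal two-qutrit
states with $F\le1/d$ \cite{VB}. Numerical studies indicate that most
entangled states in higher dimensions have $F\le 1/d$
\cite{Weilenmann,GMY}. For general $d$ there are several upper bounds on $F$
\cite{GMY,LFW,Zhu}, among them $F\le n$ \cite{VW}. Inclusiveness requires the
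opposite kind of statement, that a state which is very useful for something
has a large $F$. Comparing $n$ and $F$ with the largest eigenvalue of $\rho$
gives only $F\ge n^2/d$, which never certifies $F>1/d$. We are not aware of
an earlier converse that is independent of the dimension.

In this paper we prove such a converse. For every $d$ and every state,
\begin{equation}\label{main}
F\le n\le g(F),\qquad
g(F)=\min\Bigl\{\sqrt{F(2-F)},\;F+(1-F)^{3/2}\Bigr\}.
\end{equation}
In particular $F\ge n^2/2$. To state what this means for applications, call
the \emph{gain} of $\rho$ the largest factor by which any protocol using one
copy of $\rho$ exceeds the limit for protocols without entanglement. For
dense coding, teleportation and entanglement swapping we find
\begin{equation}\label{gains}
dF\;\le\;G_{DC},\,G_T,\,G_{ES}\;\le\;d\,g(F).
\end{equation}
For the gain $G_B$ in arbitrary nonlocal games, and for the secret key rate
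$K$, we find
\begin{equation}\label{bellkey}
G_B\le 2d\sqrt F,\qquad K\le\log_2\bigl(2d\sqrt F\bigr).
\end{equation}

In Sec.~2 we define the gains and reduce Eqs.~(\ref{gains}) and
(\ref{bellkey}) to Eq.~(\ref{main}) and an operator inequality. That
inequality is derived in Sec.~3. In Sec.~4 we prove Eq.~(\ref{main}) and give
states which show that the exponents are optimal. Sec.~5 draws the
consequences and lists what remains open.

\section{The relation between two-qudit applications and the fully entangled
fraction}

For a $d\times d$ matrix $X$ write $\kk X=\sum_{ij}X_{ij}|ij\rangle$. The
inner product of $\kk X$ and $\kk Y$ is $\Tr X^\dagger Y$, and
$(A\otimes B)\kk X=\kk{AXB^T}$. The maximally entangled states are
$\kk U/\sqrt d$ with $U$ unitary, and $\Phi_d$ denotes the projector on
$\kk I/\sqrt d$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the
Hilbert--Schmidt and operator norms. Every contraction is a convex
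combination of unitaries, and $\bb X\rho\kk X$ is convex in $X$. Hence
\begin{equation}\label{contraction}
dF=\max_{U}\,\bb U\rho\kk U=\max_{\|X\|_\infty\le1}\bb X\rho\kk X .
\end{equation}
All protocols below are deterministic, in the sense that no runs are
discarded.

\subsection{Dense coding}

Alice encodes one of $N$ equally likely messages $x$ by applying an arbitrary
channel $\Lambda_x$ to her half of $\rho$. She sends the output, a $D$-level
system, to Bob. He then holds $\rho_x=(\Lambda_x\otimes{\rm id})(\rho)$ and
makes an arbitrary measurement $\{M_x\}$, which succeeds with probability
$p_s=N^{-1}\sum_x\Tr M_x\rho_x$. Without entanglement $p_s\le D/N$, so we
define $G_{DC}$ as the supremum of $Np_s/D$ over all $N$, $D$ and protocols.
The standard circuit has $D=d$, $N=d^2$ and $p_s=F$ \cite{GEJ}, and its gain
is $dF$.

An upper bound follows from a simple variant of the reduction criterion
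\cite{reduction}. The two maps $X\mapsto(\Tr X)I\pm X^T$ are completely
positive, since their Choi matrices are the identity plus or minus the swap.
Therefore $\pm Q^\Gamma\le I\otimes\Tr_AQ$ for every $Q\ge0$. Split
$\rho^\Gamma=Q_+-Q_-$ into its positive and negative parts, and let
$\bar\Lambda_x(X)=\Lambda_x(X^T)^T$, which is again a channel. A channel on
Alice's side does not change $\Tr_AQ_\pm$, so
\begin{align}
\rho_x&=\bigl[(\bar\Lambda_x\otimes{\rm id})Q_+\bigr]^\Gamma
-\bigl[(\bar\Lambda_x\otimes{\rm id})Q_-\bigr]^\Gamma\nonumber\\
&\le I\otimes\Tr_A(Q_++Q_-).
\end{align}
The last operator is independent of $x$ and has trace
$D\|\rho^\Gamma\|_1$. Using $\sum_xM_x=I$ we obtain
\begin{equation}\label{dc}
dF\le G_{DC}\le dn .
\end{equation}

\subsection{Teleportation}

Alice and Bob use $\rho$ and any LOCC protocol to transmit a $D$-level
system. Let $f$ be the entanglement fidelity of the resulting channel, so
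that its average fidelity is $(Df+1)/(D+1)$. Without entanglement
$f\le1/D$, and we define $G_T$ as the supremum of $Df$. The standard circuit
has $D=d$ and $f=F$ \cite{HHH99}.

The upper bound is that of Vidal and Werner \cite{VW}. If Alice prepares
$\Phi_D$ locally and transmits half of it, the whole procedure is an LOCC
map from $\rho$ to a state $\rho'$ with $\Tr\rho'\Phi_D=f$. The trace norm of
the partial transpose does not increase under LOCC \cite{VW}, and
$\|\Phi_D^\Gamma\|_\infty=1/D$. Thus
$f=\Tr\rho'^\Gamma\Phi_D^\Gamma\le\|\rho^\Gamma\|_1/D$, or
\begin{equation}\label{tel}
dF\le G_T\le dn .
\end{equation}

One special case can be settled directly. Suppose that only Alice processes
her system, by a $d$-level channel, before the standard circuit is run. This
is the setting of Ref.~\cite{Badziag}. Choose Kraus operators $L_i$ that are
orthogonal in the trace inner product. Then $f=\Tr\rho V$, where
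\begin{equation}
V=\frac1d\sum_i\kk{L_i^\dagger}\bb{L_i^\dagger},\qquad
V^2=\frac1d\sum_ip_i\,\kk{L_i^\dagger}\bb{L_i^\dagger},
\end{equation}
and the numbers $p_i=\Tr L_i^\dagger L_i/d$ sum to one. Each $L_i$ is a
contraction, so Eq.~(\ref{contraction}) gives $\Tr\rho V^2\le F$. Since
$(\Tr\rho V)^2\le\Tr\rho V^2$,
\begin{equation}\label{oneparty}
f\le\sqrt F\qquad\mbox{(processing by one party)}.
\end{equation}
In Sec.~4 we show that this bound is attained, and that it fails once the
parties may communicate.

\subsection{Entanglement swapping}

Let $\rho$ be one link in a chain of any length. The other links may be
arbitrary states, and the stations may run any LOCC protocol. Let $f$ be the
overlap of the final state of the two ends with $\Phi_D$, and let $G_{ES}$ be
the supremum of $Df$. If the other links are perfect, standard swapping
delivers $\rho$ itself to the ends, which allows $D=d$ and $f=F$.

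For the upper bound, merge all stations on each side of the link $\rho$ into
one party. The other links become local ancillas, and the protocol becomes an
LOCC map acting on $\rho$. The argument for Eq.~(\ref{tel}) now gives
\begin{equation}\label{es}
dF\le G_{ES}\le dn .
\end{equation}
By Eqs.~(\ref{dc}), (\ref{tel}) and (\ref{es}), Eq.~(\ref{gains}) follows
from Eq.~(\ref{main}).

\subsection{Quantum cryptography (Bell inequalities)}

A nonlocal game is a Bell expression with nonnegative coefficients
$v^{ab}_{xy}$, with any finite numbers of settings $x,y$ and outcomes $a,b$.
Every Bell inequality can be put in this form by adding a constant. Local
POVMs $\{A^a_x\}$ and $\{B^b_y\}$ give the score $\Tr\rho B$, where
\begin{equation}
B=\sum_{a,b,x,y}v^{ab}_{xy}\,A^a_x\otimes B^b_y .
\end{equation}
We define $G_B$ as the supremum, over games and measurements, of this score
divided by the best local hidden variable score. The argument of
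Ref.~\cite{CABV} gives $G_B\ge c\,dF/(\ln d)^2$ when $d$ is a power of two,
with a universal constant $c>0$. An upper bound by a projective tensor norm
of $\rho$ is given in Ref.~\cite{Palazuelos}.

The bound $dn$ cannot hold here, because some states with positive partial
transpose are nonlocal \cite{VB}. We use instead the following fact, which is
derived in Sec.~3. There is a full-rank product state
$\sigma=\sigma_A\otimes\sigma_B$ such that
\begin{equation}\label{product}
\rho\le4d^2F\,\sigma .
\end{equation}

Let $B$ be any separable operator, that is, a sum of tensor products of
positive operators, and let $h$ be its largest expectation value in a product
state. Then $\Tr BZ\le h\Tr Z$ for every separable $Z$. The operator
$Z=\sigma^{1/2}B\sigma^{1/2}$ is separable and has trace at most $h$, so
\begin{equation}
\|\sigma^{1/4}B\sigma^{1/4}\|_2^2=\Tr BZ\le h^2 .
\end{equation}
On the other hand, Eq.~(\ref{product}) implies
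\begin{equation}
\|\sigma^{-1/4}\rho\,\sigma^{-1/4}\|_2^2
=\Tr\bigl(\rho\,\sigma^{-1/2}\rho\,\sigma^{-1/2}\bigr)\le4d^2F .
\end{equation}
The trace inner product of these two weighted operators is $\Tr\rho B$. The
Cauchy--Schwarz inequality, with the weighting familiar from the collision
entropy \cite{Renner}, therefore gives
\begin{equation}\label{separable}
\Tr\rho B\le2d\sqrt F\;h .
\end{equation}
In a game, product states give local correlations, so $h$ is at most the best
local score. This proves $G_B\le2d\sqrt F$. Only the separability of $B$ was
used. Eq.~(\ref{separable}) thus covers every application in which the
parties run an LOCC protocol and receive a nonnegative score based on their
outcomes.

The key rate $K$ is the number of secret bits per copy that can be distilled
from many copies of $\rho$ with public communication. It is at most the
squashed entanglement \cite{key}, which is at most half the mutual
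information $I(A{:}B)$ \cite{CW}. The mutual information is the least
relative entropy between $\rho$ and a product state. By Eq.~(\ref{product})
and the operator monotonicity of the logarithm,
\begin{equation}
2K\le I(A{:}B)\le\Tr\rho\,(\log_2\rho-\log_2\sigma)\le\log_2(4d^2F),
\end{equation}
which is the second part of Eq.~(\ref{bellkey}).

\section{A simple operator inequality for the fully entangled fraction}

No closed form for $F$ is known when $d>2$, but the conditions for a maximum
already give what we need. The variational argument below is the one behind
the noncommutative little Grothendieck inequality of Pisier and Haagerup
\cite{Pisier,Haagerup}. We keep a remainder term that is usually dropped.
Inequalities of this family have been applied to optimization over unitaries
\cite{NRV}, and recently to entanglement distillation \cite{Lami} and to
product observables \cite{LiShi}.

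After a local unitary, which changes neither $F$ nor $n$, we may assume that
the maximum in Eq.~(\ref{contraction}) is attained at $U=I$. Define a matrix
$\alpha$ by
\begin{equation}\label{alpha}
\rho\kk I=dF\,\kk\alpha .
\end{equation}
Then $\Tr\alpha=1$. For every unitary $U$ the Cauchy--Schwarz inequality
gives $|\bb U\rho\kk I|\le dF$, that is, $|\Tr U^\dagger\alpha|\le1$. Hence
$\|\alpha\|_1\le1=\Tr\alpha$, and $\alpha$ is a density matrix. We split the
state as
\begin{equation}\label{split}
\rho=\rho_1+\rho_2,\qquad
\rho_1=\frac{\rho\kk I\bb I\rho}{\bb I\rho\kk I}=dF\,\kk\alpha\bb\alpha .
\end{equation}
The Cauchy--Schwarz inequality shows that $\rho_2\ge0$. By construction
\begin{equation}\label{facts}
\rho_2\kk I=0,\qquad \Tr\rho_1\Phi_d=F,\qquad F\le t\le1,
\end{equation}
where $t=\Tr\rho_1$.

Now take $U=e^{i\epsilon H}$ with $H$ Hermitian. The number
$\bb I\rho\kk H=dF\Tr\alpha H$ is real, so the first order in $\epsilon$
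vanishes and
\begin{equation}
\bb U\rho\kk U=dF+\epsilon^2\bigl(\bb H\rho\kk H-dF\Tr\alpha H^2\bigr)
+O(\epsilon^3).
\end{equation}
Since $U=I$ is a maximum, $\bb H\rho\kk H\le dF\Tr\alpha H^2$. Write an
arbitrary matrix as $X=H_1+iH_2$ with $H_1,H_2$ Hermitian. The parallelogram
law gives
\begin{align}
\bb X\rho\kk X+\bb{X^\dagger}\rho\kk{X^\dagger}
&=2\bb{H_1}\rho\kk{H_1}+2\bb{H_2}\rho\kk{H_2}\nonumber\\
&\le dF\Tr\alpha\,(XX^\dagger+X^\dagger X)\nonumber\\
&=dF\,\bb X(\alpha\otimes I+I\otimes\alpha^T)\kk X .
\end{align}
The second term on the left is at least
$\bb{X^\dagger}\rho_1\kk{X^\dagger}=dF|\Tr\alpha X|^2$. Because $\alpha$ is
Hermitian, this equals $\bb X\rho_1\kk X$. As $X$ is arbitrary, we arrive at
\begin{equation}\label{operator}
2\rho_1+\rho_2\;\le\;dF\,\bigl(\alpha\otimes I+I\otimes\alpha^T\bigr).
\end{equation}
With $\rho=\rho_1+\rho_2$ on the left this is Haagerup's inequality. The
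extra $\rho_1$ will improve $\sqrt{2F}$ to $\sqrt{F(2-F)}$, which is below
one for all $F<1$.

To obtain Eq.~(\ref{product}), put $\sigma_A=(\alpha+I/d)/2$ and
$\sigma_B=\sigma_A^T$. These states have full rank, and expanding their
product shows that
$\alpha\otimes I+I\otimes\alpha^T\le4d\,\sigma_A\otimes\sigma_B$. Inserting
this in Eq.~(\ref{operator}) and undoing the local unitary gives
Eq.~(\ref{product}).

\section{The relation between the fully entangled fraction and the
negativity}

The inequality $F\le n$ is contained in Eq.~(\ref{tel}). For the converse we
write $n$ as an expectation value. Let $S$ be the sign of $\rho^\Gamma$,
taken to be $+1$ on the kernel. Then $S$ is Hermitian and $S^2=I$. Define
\begin{equation}
W=\frac1d\,S^\Gamma,\qquad\mbox{so that}\qquad \Tr\rho W=n .
\end{equation}
This Hermitian operator has two properties,
\begin{equation}\label{W}
\Tr_AW^2=\Tr_BW^2=\frac Id,\qquad
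|\langle ab|W|a'b'\rangle|\le\frac1d ,
\end{equation}
the second for all unit vectors $a,b,a',b'$.

To check the first, write $S=\sum_{kl}|k\rangle\langle l|\otimes S_{kl}$.
Then
\begin{equation}
\Tr_A(S^\Gamma)^2=\sum_{kl}S_{kl}S_{lk}=\Tr_AS^2=dI .
\end{equation}
The same computation applies with the parties exchanged, because $S^\Gamma$
is the full transpose of the partial transpose of $S$ on Bob's side. The
second property follows from
$\langle ab|S^\Gamma|a'b'\rangle=\langle\bar a'b|S|\bar ab'\rangle$.

The first property is the key observation. Although $W$ need not be
positive, its square is a density matrix with maximally mixed marginals.
These are the states over which $F$ is relaxed in the semidefinite program of
Ref.~\cite{GMY}, and in them the right side of Eq.~(\ref{operator}) has
expectation $2F$ whatever $\alpha$ is. With $x_j=\Tr\rho_jW^2$ we therefore
have $2x_1+x_2\le2F$. Two applications of the Cauchy--Schwarz inequality give
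\begin{align}
n&=\Tr\rho_1W+\Tr\rho_2W\le\sqrt{t\,x_1}+\sqrt{(1-t)\,x_2}\nonumber\\
&\le\sqrt{\bigl(\tfrac t2+1-t\bigr)(2x_1+x_2)}\le\sqrt{(2-t)F}.
\end{align}
Since $t\ge F$, we obtain the first upper bound,
\begin{equation}\label{first}
n\le\sqrt{F(2-F)} .
\end{equation}

A better bound holds when $F$ is large. The Schmidt coefficients of
$\kk\alpha$ sum to $\|\alpha\|_1=1$. The second property in Eq.~(\ref{W})
then gives $\bb\alpha W\kk\alpha\le1/d$, or $\Tr\rho_1W\le F$. The first
property gives $\|W\|_2=1$. Hence, for $0\le\theta\le1$,
\begin{align}
n&=(1-\theta)\Tr\rho_1W+\Tr(\theta\rho_1+\rho_2)W\nonumber\\
&\le(1-\theta)F+\|\theta\rho_1+\rho_2\|_2 .\label{theta}
\end{align}
Put $\delta=1-F$ and $b=\Tr\rho_2=1-t$, so that $0\le b\le\delta$. By
Eq.~(\ref{facts}) we have $\rho_2\le b\,(I-\Phi_d)$, and so
$\Tr\rho_1\rho_2\le b(t-F)=b(\delta-b)$. With $\theta=\sqrt\delta$ this gives
\begin{align}
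\|\theta\rho_1+\rho_2\|_2^2
&\le\delta(1-b)^2+2\sqrt\delta\,b(\delta-b)+b^2\nonumber\\
&=\delta-b\,\bigl[\delta(2-b)-2\sqrt\delta\,(\delta-b)-b\bigr].
\end{align}
The bracket is affine in $b$. It equals $2\delta(1-\sqrt\delta)$ at $b=0$ and
$\delta(1-\delta)$ at $b=\delta$, so it is nonnegative throughout. Thus
$\|\theta\rho_1+\rho_2\|_2\le\theta$, and Eq.~(\ref{theta}) becomes
\begin{equation}\label{second}
n\le F+(1-F)^{3/2}.
\end{equation}
This completes the proof of Eqs.~(\ref{main})--(\ref{bellkey}).

The same two bounds hold for the realignment norm \cite{ChenWu,Rudolph}.
Write $\rho=\sum_ks_kE_k\otimes E'_k$ with $s_k\ge0$ and orthonormal
Hermitian operator bases $\{E_k\}$, $\{E'_k\}$. The operator
$W=d^{-1}\sum_kE_k\otimes E'_k$ satisfies Eq.~(\ref{W}), because any such
basis obeys $\sum_kE_k^2=dI$ and $\sum_k|\langle a|E_k|a'\rangle|^2=1$.
Nothing else about $W$ was used, so $d^{-1}\sum_ks_k\le g(F)$.

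We now turn to the states that test these bounds. The square root is needed
already for a maximally entangled pair accompanied by uncorrelated registers.
Let $d=mk$ and
\begin{equation}\label{padded}
\rho=\Phi_m\otimes\frac Ik\otimes|0\rangle\langle0| ,
\end{equation}
where the last two factors are $k$-level systems held by Alice and Bob
respectively. Here $\rho\le k^{-1}I\otimes P$ for a projector $P$ of rank $m$
on Bob's side, so $F\le m/(kd)=1/k^2$. The overlap with $\Phi_m\otimes\Phi_k$
attains this value. Also $\|\rho^\Gamma\|_1=m$. Running the standard circuits
on $\Phi_m$ alone shows that
\begin{equation}\label{attained}
G_{DC}=G_T=G_{ES}=dn=m=d\sqrt F,\qquad K\ge\log_2\bigl(d\sqrt F\bigr).
\end{equation}
When $m$ is a power of two, there is a game in which $\Phi_m$ has a gain of
at least $c\,m/(\ln m)^2$ \cite{BRSW}. The bound on $G_B$ is therefore tight
up to a factor of order $(\ln m)^2$. Finally, if Alice resets her extra
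register to $|0\rangle$, the overlap with $\Phi_d$ becomes $1/k$, which is
equality in Eq.~(\ref{oneparty}).

These states might suggest that $n\le\sqrt F$ always holds, but a single
classical message can beat that bound. Let $m=k^{k-1}$ and $d=mk$. Bob holds
$k$ registers of $k$ levels each. Alice holds a uniformly random flag
$i\in\{1,\dots,k\}$ and $k-1$ further registers. These are maximally
entangled with all of Bob's registers except the $i$th, which is maximally
mixed. Explicitly,
\begin{equation}
\rho=\sum_{i,j=1}^k\kk{R_{ij}}\bb{R_{ij}},\qquad
R_{ij}=\frac1{k\sqrt m}\;|i\rangle\otimes\langle j|_i ,
\end{equation}
where $\langle j|_i$ acts as $\langle j|$ on the $i$th register and as the
identity on the others. Once Alice announces $i$, the parties share $\Phi_m$.
Its overlap with $\Phi_d$ is $1/k$, so $n\ge G_T/d\ge1/k$.

To compute $F$, note that Eq.~(\ref{contraction}) and the duality of the
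operator and trace norms give $dF=\max\|X\|_1^2$, where
$X=\sum_{ij}c_{ij}R_{ij}$ and $\sum_{ij}|c_{ij}|^2=1$. With
$p_i=\sum_j|c_{ij}|^2$ we have
\begin{equation}
X^\dagger X=\frac1{k^2m}\sum_ip_iP_i ,
\end{equation}
where $P_i$ acts as a rank-one projector on the $i$th register. Under the
normalized trace, the $P_i$ are independent variables $\xi_i\in\{0,1\}$ of
mean $1/k$. Hence
\begin{equation}
\|X\|_1=\frac d{k\sqrt m}\;\mathbb E\sqrt{\textstyle\sum_ip_i\xi_i}\,.
\end{equation}
This is a concave and symmetric function of the $p_i$, so it is largest at
$p_i=1/k$. Therefore
\begin{equation}
\sqrt F=\frac{\gamma_k}k,\qquad
\gamma_k=\mathbb E\sqrt{\xi_1+\dots+\xi_k}\,.
\end{equation}
The sum has mean one and converges in distribution to a Poisson variable as
$k\to\infty$. The bounded mean makes its square root uniformly integrable, so
\begin{equation}
\gamma_k\longrightarrow\frac1e\sum_{j=1}^\infty\frac{\sqrt j}{j!}
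=0.773\ldots
\end{equation}
The smallest constant $C$ for which $n\le C\sqrt F$ holds in all dimensions
thus satisfies
\begin{equation}\label{constant}
1.29<C\le\sqrt2 ,
\end{equation}
and the same is true with $G_T/d$ in place of $n$.

Last, the exponent in Eq.~(\ref{second}) cannot be raised. Let $d\ge3$ be odd
and $\epsilon=1/d$. Define the orthonormal vectors
\begin{equation}
|\psi\rangle=\frac1{\sqrt{d-1}}\sum_{i=1}^{d-1}|ii\rangle,\qquad
|\psi'\rangle=\frac1{\sqrt{d-1}}\sum_{i=1}^{d-1}(-1)^i|ii\rangle ,
\end{equation}
put $|\chi\rangle=(|00\rangle+|\psi'\rangle)/\sqrt2$, and take
\begin{equation}
\rho=(1-\epsilon)|\psi\rangle\langle\psi|+\epsilon|\chi\rangle\langle\chi| .
\end{equation}
This state has the form $\sum_{ij}r_{ij}|ii\rangle\langle jj|$, for which
$\|\rho^\Gamma\|_1=\sum_{ij}|r_{ij}|$. The entries with $i,j\ge1$ are
positive and sum to $(d-1)(1-\epsilon)$. The others are $r_{00}=\epsilon/2$
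and $|r_{0i}|=|r_{i0}|=\epsilon/(2\sqrt{d-1})$. Thus
\begin{equation}
n=(1-\epsilon)^2+\epsilon^{3/2}\sqrt{1-\epsilon}+\tfrac12\epsilon^2 .
\end{equation}
For a unitary $U$, let $p$ and $q$ be the squared overlaps of $\kk U$ with
$|\psi\rangle$ and $|\psi'\rangle$. Bessel's inequality gives
$p+q\le\sum_{i\ge1}|U_{ii}|^2\le d-1$, and the squared overlap with
$|\chi\rangle$ is at most $1+q$. Hence
\begin{equation}
\bb U\rho\kk U\le(1-\epsilon)p+\epsilon(1+q)\le(1-\epsilon)(d-1)+\epsilon .
\end{equation}
Together with the choice $U=I$, this shows that
$(1-\epsilon)^2\le F\le(1-\epsilon)^2+\epsilon^2$. In particular
$1-F\le2\epsilon$, and
\begin{equation}
\liminf_{d\to\infty}\;\frac{n-F}{(1-F)^{3/2}}\ge2^{-3/2}.
\end{equation}

\section{Conclusions}

We have shown that the fully entangled fraction limits what a two-qudit state
can achieve in dense coding, teleportation, entanglement swapping, nonlocal
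games and key distribution, whatever protocol is used. The standard circuits
have the gain $dF$, no protocol has a gain above a constant times $d\sqrt F$,
and the square root cannot be removed.

In terms of thresholds, any gain above $\sqrt{2d-1}$ in the first three
tasks, or above $2\sqrt d$ in a nonlocal game, forces $F>1/d$. The state then
beats the classical limit in the standard circuits with no processing beyond
local unitaries. This is a quantitative form of the implication from Bell
violation to teleportation that was asked about in Ref.~\cite{CABV}. The
states of Eq.~(\ref{padded}) with $m=k$ have $F=1/d$, so the order $\sqrt d$
of these thresholds is optimal, up to logarithms in the case of games.

For good states the standard circuits are nearly optimal. By
Eq.~(\ref{second}), deterministic LOCC processing of one copy can remove at
most a fraction $\sqrt{1-F}$ of the infidelity $1-F$, in any dimension. The
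value of $F$ for one copy also controls joint protocols on $\ell$ copies. The
norm $\|\rho^\Gamma\|_1$ is multiplicative and Eq.~(\ref{product}) is
preserved by tensor powers, so the upper bounds on the gains are simply
raised to the power $\ell$.

The negativity cannot be replaced in Eq.~(\ref{main}) by the entanglement of
formation, to which the two-qubit concurrence is equivalent. For large $d$
there are subspaces of dimension $s\ge c\,d^2/(\ln d)^{5/2}$ in which every
state has entanglement at least $\log_2d-O(1)$ \cite{HLW}. The normalized
projector on such a subspace has nearly maximal entanglement of formation,
while $F\le1/s$.

Several points remain open. Our bounds are uniform in $d$ and do not give the
exact region at a fixed dimension; for $d=2$ the results of Ref.~\cite{VV02}
are sharper. We have not determined the constant in Eq.~(\ref{constant}). The
exponent $3/2$ is shown to be optimal for the negativity, but not for the
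gains themselves. Finally, the bound on $G_B$ uses nonnegative coefficients.
Adding a constant to a Bell expression changes the ratio of its quantum and
classical values, and we do not know whether a bound of order $d\sqrt F$
holds for that ratio when the coefficients have both signs.

\end{document}
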